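\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\lcan}{\lambda_{\mathrm{can}}}
\newcommand{\aot}{\alpha_{\mathrm{ot}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Tight neighborhoods by spinning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hern\'andez--Corbato, Mart\'in--Merch\'an and Presas that the product of a closed contact manifold with a small disk is tight. It consists of an explicit Liouville domain and the map $(z,u)\mapsto zu$. As a consequence, every contact submanifold of positive codimension has a tight neighborhood, whatever its normal bundle.
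\end{abstract}

\maketitle

\section{Introduction}

In this article a contact manifold is a $(2n+1)$--dimensional manifold $M$ with a hyperplane field $\ker\alpha$, where $\alpha$ is a $1$--form such that $\alpha\wedge(d\alpha)^n$ has no zeros. Borman, Eliashberg and Murphy \cite{BEM} defined overtwisted contact structures in all dimensions and classified them by an $h$--principle. The remaining structures are called tight. The basic source of tightness is fillability: an overtwisted manifold contains a plastikstufe \cite{BEM}, and the boundary of a Liouville domain does not \cite{Nie}.

Denote the radial Liouville form of $\C^m$, for any $m$, by
$$\lambda=\sum_j r_j^2\,d\theta_j=\im\sum_j \bar z_j\,dz_j .$$
We always equip $M\times\C^m$ with the contact form $\alpha+\lambda$. If $M$ is overtwisted, so is its product with an open disk $\D^2(R)\subset\C$ of large radius. This was proved in \cite{CMP}, after the non--fillability results of \cite{NP}, and an explicit size is given in \cite{dPN}. Small disks behave in the opposite way.

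\subsection{Statements of the results}

Our main purpose is to give a simple proof of the following result.

\begin{theorem}[Hern\'andez--Corbato, Mart\'in--Merch\'an, Presas \cite{HMP}]\label{thm:main}
For every closed contact manifold $(M,\ker\alpha)$ there is an $\varepsilon>0$ such that $(M\times\D^2(\varepsilon),\ker(\alpha+r^2d\theta))$ is tight.
\end{theorem}

Closedness is left implicit in \cite[Theorem 1]{HMP}; a uniform radius need not exist without it, see Remark \ref{rem:closed}. The case $\dim M=3$ is due to Gironella \cite{Gir}, and we know of two earlier proofs in general. The original one combines Eliashberg's existence theorem for Stein structures, the $h$--principle for contact embeddings, the theorem of \cite{CMP} just quoted, products of Weinstein manifolds and Guth's polydisk embeddings \cite{Guth}. The second, by Avdek and Zhou \cite[Corollary 1.2]{AZ}, follows from their proof that Bourgeois manifolds are tight, which uses open books and a computation of contact homology.

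We use none of these tools. The only deep inputs are the two facts from the first paragraph (Theorems \ref{thm:Nie} and \ref{thm:BEM} below), on which \cite{HMP} also relies in the form ``fillable implies tight''. The proof has two steps.
\begin{enumerate}
\item For a suitable complex vector bundle $E\to M$, the unit disk bundle of $T^*M\oplus E$ is a Liouville domain, and the graph of $\alpha$ lies in its boundary with trivial normal bundle. So, for some $m$, a thin neighborhood of $M$ in $M\times\C^m$ contains no plastikstufe.
\item The map $\{\re z>0\}\times\Sph^{m-1}\to\C^m$, $(z,u)\mapsto zu$, is an embedding that preserves both $\lambda$ and the norm. It turns a plastikstufe in the product of $M$ with a small half--disk into a plastikstufe in that thin neighborhood.
\end{enumerate}

The same argument gives more.

\begin{theorem}\label{thm:general}
Every contact submanifold of positive codimension, compact or not, has a tight neighborhood.
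\end{theorem}

This is proved in \cite[Theorem 3]{HMP} for closed submanifolds whose normal bundle has a nowhere vanishing section. We have not found the general statement in the literature.

\subsection{Origin of the ideas}

The plan of working first in high codimension is that of \cite{HMP}, and so is the smooth manifold underlying our filling. What changes in the first step is that the Liouville form and the embedding are written down, instead of being produced by $h$--principles. The form is an instance of the minimal coupling of Sternberg \cite{Ste} and Weinstein \cite{Wei}. The embedding of $M$ in its unit cotangent bundle appears in \cite[Example 1]{NP}, where it is credited to Giroux.

The map in the second step is the one behind the front spinning of Legendrian submanifolds, due to Ekholm, Etnyre and Sullivan \cite{EES} and, for spheres of any dimension, to Golovko \cite{Gol}. Raising the dimension of a plastikstufe by moving it in a family goes back to Presas \cite{Pre}; see also \cite{NP} and \cite[Remark 5]{HMP}. Our observation is that spinning does this with no self--intersections and no need for extra room. It therefore replaces, all at once, the large disks of \cite{CMP}, the Weinstein products and Guth's theorem.

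\section{A thin neighborhood of $M$ in $M\times\C^m$ contains no plastikstufe}\label{sec:filling}

\subsection{Plastikstufes}

Fix a smooth function $\chi\colon[0,\infty)\to[0,1]$ that vanishes near $0$ and has $\chi(1)=1$. In cylindrical coordinates $(r,\theta,t)$ on $\R^3$, put
$$\beta=r^2(1-r^2)\,d\theta+\chi(r)\,dr,\qquad \aot=\beta+(1-2r^2)\,dt .$$
The form $\aot$ is contact, since $\aot\wedge d\aot=2(1-2r^2+2r^4)\,r\,dr\wedge d\theta\wedge dt$. The disk $\Delta=\{r\le1,\ t=0\}$ is overtwisted: the leaves of $\ker\beta$ start at an elliptic point in the center and spiral towards the closed leaf $\partial\Delta$.

\begin{definition}\label{def:PS}
A \emph{plastikstufe} in a contact manifold $(V^{2n+1},\ker\gamma)$ is an embedding $\iota\colon\Delta\times S\to V$ such that $\iota^*\gamma$ is a nowhere vanishing multiple of $\beta$. Here $S$, the \emph{core}, is a nonempty closed manifold of dimension $n-1$.
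\end{definition}

These are plastikstufes in the sense of \cite{Nie}. Exact symplectic manifolds are semipositive, so the main result of that paper includes the following.

\begin{theorem}[Niederkr\"uger {\cite[Theorem 1]{Nie}}]\label{thm:Nie}
The contact boundary of a compact Liouville domain contains no plastikstufe.
\end{theorem}

\subsection{A Liouville form on $T^*Q\oplus E$}

Let $Q$ be a Riemannian manifold and $E\subset Q\times\C^m$ a complex subbundle. Write $\lcan=\sum p_i\,dq_i$ and define
$$X=\{(q,p,z)\in T^*Q\times\C^m : z\in E_q\},\qquad \Lambda=(\lcan+\lambda)|_X,$$
$$\Sigma(Q,E)=\{(q,p,z)\in X : |p|^2+|z|^2=1\}.$$

\begin{lemma}\label{lem:Liouville}
The form $\Lambda$ restricts to a contact form on $\Sigma(Q,E)$, and this contact manifold contains no plastikstufe.
\end{lemma}

\begin{proof}
Choose local coordinates $q_i$ on $Q$ and a local unitary frame $e_j(q)$ of $E$. Substituting $z=\sum w_je_j(q)$ gives $\lambda=\im\sum\bar w_j\,dw_j+\sum a_i(q,w)\,dq_i$ for some functions $a_i$, so
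$$\Lambda=\sum_i\big(p_i+a_i(q,w)\big)\,dq_i+\im\sum_j\bar w_j\,dw_j .$$
This is the standard Liouville form in the coordinates $(q,p+a,w)$. Hence $d\Lambda$ is symplectic.

The Liouville field of $\lcan+\lambda$ on $T^*Q\times\C^m$ has flow $(q,e^sp,e^{s/2}z)$. It is tangent to $X$, so it is also the Liouville field of $\Lambda$, and it crosses $\Sigma(Q,E)$ transversely outwards. Thus $\Sigma(Q,E)$ is contact. If $Q$ is closed, it bounds the Liouville domain $\{|p|^2+|z|^2\le1\}\subset X$, and Theorem \ref{thm:Nie} applies.

The non--compact case, which is needed only for Theorem \ref{thm:general}, reduces to the closed one. A plastikstufe would project to a compact set $C$ in the interior of a compact smooth domain $Q_0\subset Q$. Let $Q'$ be the double of $Q_0$. Pull $E$ back by a smooth map $Q'\to Q_0$ that is the identity near $C$, and give $Q'$ a metric that agrees with the original one near $C$. Calling the new bundle $E'$, we would get a plastikstufe in $\Sigma(Q',E')$.
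\end{proof}

\subsection{Embedding $M$ with trivial normal bundle}

Let $M$ be a contact submanifold of $(V,\ker\gamma)$ and put $\alpha=\gamma|_{TM}$. Its normal bundle is the symplectic orthogonal $\nu$ of $\ker\alpha$ in $(\ker\gamma|_M,d\gamma)$. In codimension $2$, it is symplectically trivial as soon as it is trivial as a real bundle. We recall the standard neighborhood theorem \cite[Theorem 2.5.15]{Gei}, with its proof, to show that compactness plays no role.

\begin{lemma}\label{lem:nbhd}
If $\nu$ is trivial of rank $2m$, then a neighborhood of $M$ in $V$ is contactomorphic to a neighborhood of $M\times\{0\}$ in $M\times\C^m$, by a map that is the identity on $M$.
\end{lemma}

\begin{proof}
A symplectic trivialization of $\nu$ and a tubular neighborhood let us view $\gamma$ as a form near $M\times\{0\}$. At the points of $M\times\{0\}$, the forms $\gamma$ and $\alpha+\lambda$ agree, and their differentials agree on the common kernel. So the forms $\gamma_s=(1-s)(\alpha+\lambda)+s\gamma$, $s\in[0,1]$, are contact near $M\times\{0\}$. Gray's vector field $Z_s\in\ker\gamma_s$, defined by $i_{Z_s}d\gamma_s=-\dot\gamma_s$ on $\ker\gamma_s$, vanishes along $M\times\{0\}$. Its flow therefore exists up to time $1$ on a neighborhood of that set, and carries $\ker\gamma_0$ to $\ker\gamma_1$.
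\end{proof}

\begin{proposition}\label{prop:high}
For every contact manifold $(M,\ker\alpha)$ there are $m\ge2$ and a smooth function $\delta\colon M\to(0,\infty)$ such that
$$B=\{(q,w)\in M\times\C^m : |w|<\delta(q)\}$$
contains no plastikstufe.
\end{proposition}

\begin{proof}
Choose a metric on $M$ with $|\alpha|=1$. The section $q\mapsto(q,\alpha_q)$ of the unit cotangent bundle $\Sph(T^*M)$ pulls $\lcan$ back to $\alpha$, so it is a contact embedding. Let $\nu$ be its normal bundle, with a compatible complex structure. Realize $\nu$ as a complex subbundle of $M\times\C^m$ for some $m\ge2$, and let $E$ be the orthogonal complement.

Now $\Sph(T^*M)$ is the subset $\{z=0\}$ of $\Sigma(M,E)$. Along it, the tangent bundle of $\Sigma(M,E)$ is $T\Sph(T^*M)\oplus E$, the form $\Lambda$ vanishes on $E$, and $d\Lambda=d\lcan\oplus d\lambda|_E$. Hence the normal bundle of $M$ in $\Sigma(M,E)$ is $\nu\oplus E$. It is trivial as a complex bundle, and so as a symplectic one. By Lemma \ref{lem:nbhd}, $B$ is contactomorphic to an open subset of $\Sigma(M,E)$ if $\delta$ is small enough. We conclude by Lemma \ref{lem:Liouville}.
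\end{proof}

\section{Spinning shows that $M\times\D^2(\varepsilon)$ is tight}\label{sec:spin}

We now bring the codimension down from $2m$ to $2$. Let $\Sph^{m-1}$ be the unit sphere of the real subspace $\R^m\subset\C^m$, and consider
$$\sigma\colon\{z\in\C:\re z>0\}\times\Sph^{m-1}\longrightarrow\C^m,\qquad\sigma(z,u)=zu .$$
This is an embedding, because $w=zu$ determines $u=\re w/|\re w|$ and $z=\sum w_ju_j$ smoothly. Since $u$ is a real unit vector,
\begin{equation}\label{eq:spin}
|\sigma(z,u)|=|z|,\qquad \sigma^*\lambda=\im\Big(|u|^2\,\bar z\,dz+|z|^2\sum_j u_j\,du_j\Big)=\im(\bar z\,dz).
\end{equation}

\begin{proposition}\label{prop:codim2}
For every contact manifold $(M,\ker\alpha)$, some neighborhood of $M\times\{0\}$ in $M\times\C$ contains no plastikstufe.
\end{proposition}

\begin{proof}
Take $m$, $\delta$ and $B$ from Proposition \ref{prop:high}, and set
$$H=\{(q,z)\in M\times\C : |z|<\delta(q),\ \re z>0\}.$$
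Suppose that $\iota\colon\Delta\times S\to H$ is a plastikstufe. By \eqref{eq:spin}, the composition
$$\Delta\times S\times\Sph^{m-1}\xrightarrow{\ \iota\times\mathrm{id}\ }H\times\Sph^{m-1}\xrightarrow{\ (q,z,u)\mapsto(q,zu)\ }M\times\C^m$$
is an embedding into $B$, and it pulls $\alpha+\lambda$ back to $\iota^*(\alpha+\lambda)$, a nowhere vanishing multiple of $\beta$. The dimension of the core has grown by $m-1$ and that of the ambient manifold by $2(m-1)$. So this is a plastikstufe in $B$, which is impossible. Hence $H$ contains no plastikstufe.

Finally, $q\mapsto(q,\delta(q)/2)$ embeds $M$ in $H$ with trivial normal bundle. It pulls $\alpha+\lambda$ back to $\alpha$, since $\lambda$ restricts to zero on the real axis. By Lemma \ref{lem:nbhd}, a neighborhood of $M\times\{0\}$ in $M\times\C$ is contactomorphic to an open subset of $H$.
\end{proof}

To pass from plastikstufes to tightness we quote the following.

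\begin{theorem}[Borman, Eliashberg, Murphy {\cite[Corollary 1.4 and the discussion after it]{BEM}}]\label{thm:BEM}
Every overtwisted contact manifold $V^{2n+1}$ contains a plastikstufe $\iota\colon\Delta\times S\to V$, which can be taken null--homotopic as a map.
\end{theorem}

For the reader's convenience, here is how this form of the statement is obtained. The cited corollary says that a formal contact embedding of an open contact manifold into a connected overtwisted one of the same dimension is isotopic to a contact embedding. Apply it to a relatively compact neighborhood $A$ of the plastikstufe $\Delta\times\Sph^{n-1}$ in $(\R^3\times T^*\Sph^{n-1},\ker(\aot+\lcan))$. As $\R^3$ is contractible, this contact structure is formally homotopic to that of $J^1(\R\times\Sph^{n-1})\cong J^1(\R^n\setminus\{0\})\subset J^1\R^n$. After rescaling, $A$ therefore embeds formally in a Darboux ball of $V$, and the resulting contact embedding is null--homotopic.

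\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $M$ is closed, the neighborhood in Proposition \ref{prop:codim2} contains $M\times\D^2(\varepsilon)$ for some $\varepsilon>0$. This product contains no plastikstufe, so it is tight by Theorem \ref{thm:BEM}.
\end{proof}

\begin{remark}\label{rem:closed}
Theorem \ref{thm:main} fails for the open manifold $\R^3$ with the form $\alpha=e^t\aot$. The map $(t,z)\mapsto(t+s,e^{s/2}z)$ multiplies $\alpha+\lambda$ by $e^s$, so the products $\R^3\times\D^2(R)$, $R>0$, are all contactomorphic. They are overtwisted for large $R$ by \cite{CMP}, hence for every $R$. For open manifolds the radius must be allowed to vary, as in Proposition \ref{prop:codim2}.
\end{remark}

\section{Submanifolds with arbitrary normal bundle}\label{sec:general}

Lemma \ref{lem:nbhd} and Proposition \ref{prop:codim2} give at once:

\begin{corollary}\label{cor:trivial}
A contact submanifold of codimension $2$ with trivial normal bundle has a neighborhood that contains no plastikstufe.
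\end{corollary}

We reduce the general case to this one by passing to the unit sphere bundle of the normal bundle, over which there is a tautological section. The sphere bundle is thickened to a contact manifold as in Gotay's coisotropic embedding theorem \cite{Got}.

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $M\subset(N,\ker\gamma)$ be a contact submanifold of codimension $2k>0$. Give its normal bundle $\nu$ a compatible complex structure, with Hermitian product $\langle\cdot,\cdot\rangle$. Replacing $N$ by a tubular neighborhood, we identify it with the total space of $\nu$, compatibly with the splitting $TN|_M=TM\oplus\nu$. Consider the $\Sph^{2k-1}$--bundle
$$\pi\colon Y=\{(z,u)\in\nu\oplus\nu : |u|=1\}\longrightarrow N,\qquad\pi(z,u)=z .$$

\emph{Step 1: thickening $Y$.} Let $\mathcal V=\ker d\pi$ and choose a complement $\mathcal H\cong\pi^*TN$ in $TY$. Let $\widehat N\subset T^*Y$ be the annihilator of $\mathcal H$, a copy of $\mathcal V^*$, and regard $Y$ as its zero section. Let $\widehat\gamma$ be the sum of $\lcan|_{\widehat N}$ and the pullback of $\gamma$ to $\widehat N$. Along $Y$ we have
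$$T\widehat N=\pi^*TN\oplus(\mathcal V\oplus\mathcal V^*),\qquad\widehat\gamma=\gamma\oplus0,\qquad d\widehat\gamma=d\gamma\oplus\omega_0,$$
where $\omega_0$ is the canonical symplectic form on $\mathcal V\oplus\mathcal V^*$. So $\widehat\gamma$ is contact near $Y$, and it restricts to $\pi^*\gamma$ on $Y$.

\emph{Step 2: a submanifold of codimension $2$.} Let $G\colon\widehat N\to\C$ be the pullback of the function $\langle z,u\rangle$ on $Y$. It is a submersion and vanishes on $K=\pi^{-1}(M)\subset Y$. At a point $(0,u)\in K$,
$$\ker dG=(TM\oplus u^\perp)\oplus(\mathcal V\oplus\mathcal V^*).$$
The Hermitian complement $u^\perp$ is a symplectic subspace of $\nu$, so $d\widehat\gamma$ is nondegenerate on $\ker dG\cap\ker\widehat\gamma$ at this point. Hence, near $K$, the set $G^{-1}(0)$ is a contact submanifold of codimension $2$. Its normal bundle is trivialized by $dG$. By Corollary \ref{cor:trivial}, $K$ has an open neighborhood $O\subset\widehat N$ on which $\widehat\gamma$ is contact and which contains no plastikstufe.

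\emph{Step 3: lifting.} Since $\pi$ is proper, $U=N\setminus\pi(Y\setminus O)$ is an open neighborhood of $M$, and $\pi^{-1}(U)\subset O$. If $U$ were overtwisted, Theorem \ref{thm:BEM} would give a null--homotopic plastikstufe $\iota\colon\Delta\times S\to U$. The bundle $\iota^*Y$ is then trivial, so $\iota$ is covered by an embedding
$$\Delta\times S\times\Sph^{2k-1}\longrightarrow\pi^{-1}(U)\subset O,$$
which pulls $\widehat\gamma$ back to $\iota^*\gamma$. As $\dim\widehat N=\dim N+2(2k-1)$, this is a plastikstufe in $O$, a contradiction. Therefore $U$ is tight.
\end{proof}

\end{document}
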